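\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\artanh}{artanh}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\title{Proportional Response over the Entire CES Range:\\ No Damping and Tight Last-Iterate Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Proportional Response is a simple distributed rule by which buyers in a Fisher market can reach an equilibrium. For markets that mix substitutes and complementary CES utilities, Cheung, Cole and Tao analyzed a damped version of the rule. They obtained a linear rate when linear and Leontief utilities are excluded, and an $O(1/T)$ rate for time averages when they are included.

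We show that damping is unnecessary, and that the undamped rule has a faster linear rate, which we determine exactly. We then turn to the last iterate. In every CES market, with or without damping, the spending converges to an equilibrium, and both its KL divergence from the limit and its duality gap are $O(\log T/T)$. The constant depends only on the market, the damping, and a lower bound on the initial spending. No uniqueness or non-degeneracy is assumed. This bound is tight: for the undamped rule the logarithm cannot be removed, and no last-iterate rate holds uniformly over markets. In the measure used by Cheung, Cole and Tao, the last iterate of every undamped run has error $o(1/T)$.

\smallskip
\noindent\textbf{Keywords.} Proportional Response, Fisher market, last-iterate convergence, KL divergence
\end{abstract}

\section{Introduction}

A market equilibrium is a credible prediction only if the participants can find it on their own. This has motivated a long search for update rules that use local information, need no coordination, and converge quickly. Ideally such a rule has no parameter to tune, and its guarantee concerns the state that the market is actually in, rather than an average of past states.

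In Fisher markets, a leading candidate is Proportional Response~\cite{WZ,Zhang}. In each round every buyer divides her budget among the goods, each good is shared in proportion to the spending on it, and the buyers revise their spending in light of the outcome. For CES utilities the rule is well understood when all buyers regard the goods as substitutes, or all regard them as complements. In these two cases it is a mirror descent, and a potential function improves in every round~\cite{BDX,CCT}.

When both kinds of buyers are present, the equilibria are saddle points of the potential. The main theorem of Cheung, Cole and Tao~\cite{CCT} covers this case, with two concessions. First, the buyers must damp their updates. Second, once linear and Leontief utilities are allowed, the $O(1/T)$ rate is only \emph{empirical}: it bounds an average over the first $T$ rounds. This paper removes both concessions.

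Our first result is that the undamped rule satisfies stronger bounds than those known for the damped one. The reason is simple. The KL divergence from the equilibrium spending splits into an allocation part and a price part. Substitutes buyers react only to the first and complementary buyers only to the second, so their errors do not compound.

Our main result is a last-iterate rate of $O(\log T/T)$ for the entire CES range. The difficulty is that the dynamic can stall away from equilibrium. Leontief buyers can hold the price of a good below the level at which a linear buyer wants it, while her spending on that good is too small to have any effect. Progress in a single round is then negligible, so no round-by-round argument applies. We argue about the whole trajectory instead. We bound the distance from the time average to the equilibrium polytope, and then the variance of the iterates around their average, both in terms of one cumulative residual. The variance bound in turn controls that residual.

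One might expect the logarithm to be an artifact of this argument, since the empirical rate has none. We show that it is not, using a fixed market with eight buyers and nine goods. We also show that the constant must depend on the market.

\paragraph{Roadmap}
Section~\ref{sec:prelim} sets up the notation, Section~\ref{sec:results} states the results, and Section~\ref{sec:related} discusses earlier work. Section~\ref{sec:undamped} analyzes a single undamped round. Section~\ref{sec:last} proves the last-iterate bound on the KL divergence, and Section~\ref{sec:potential} treats the measures based on the potential function. Section~\ref{sec:lower} gives the lower bounds.

\section{Notation and Definitions}\label{sec:prelim}

Vectors are written in bold, and $\|\cdot\|$ is the Euclidean norm. Logarithms and quotients of vectors are taken coordinatewise. The letters $c$ and $C$ denote positive constants that may change from line to line.

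\paragraph{Fisher Market}
There are $n$ divisible goods, each in unit supply, and $m$ buyers. Buyer $i$ has a budget $e_i>0$, where $\sum_i e_i=1$, and a CES utility $u_i(\bx_i)=(\sum_j a_{ij}x_{ij}^{\rho_i})^{1/\rho_i}$ with $-\infty\le\rho_i\le1$. The case $\rho_i=0$ is the Cobb-Douglas utility $\prod_j x_{ij}^{a_{ij}}$ with $\sum_j a_{ij}=1$, and $\rho_i=-\infty$ is the Leontief utility $\min_j x_{ij}/a_{ij}$. We write $L$ for the linear buyers ($\rho_i=1$), $M$ for the Leontief buyers, and $R$ for the rest.

Buyer $i$ \emph{wants} good $j$ if $a_{ij}>0$, and $E$ is the set of such pairs. Every buyer and every good occurs in $E$, and pairs $(i,j)$ always range over $E$. The set of spending vectors is
\[
\cB=\Big\{\bb\in\mathbb{R}_{\ge0}^E:\ \sum_j b_{ij}=e_i\text{ for all }i\Big\}.
\]
A spending vector determines prices $p_j=\sum_i b_{ij}$ and an allocation $x_{ij}=b_{ij}/p_j$. The \emph{even start} is the vector in which each buyer divides her budget equally among the goods she wants.

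\paragraph{KL Divergence}
Let $d(u,v)=u\log(u/v)-u+v$ and $\phi(s)=d(1,s)=s-1-\log s$. We will often use
\begin{equation}\label{eq:d}
\frac{(u-v)^2}{2\max\{u,v\}}\le d(u,v)\le\frac{(u-v)^2}{v}.
\end{equation}
For vectors with equal sums, $\KL(\by\|\bb)=\sum_k d(y_k,b_k)=\sum_k y_k\log(y_k/b_k)$.

\paragraph{Proportional Response}
Define $\theta_i\in[0,1]$ and $\alpha_{ij}>0$ by
\[
(\theta_i,\alpha_{ij})=
\begin{cases}
(\rho_i,\ a_{ij}) & \text{if }\rho_i\ge0,\\
\big(\frac{\rho_i}{\rho_i-1},\ a_{ij}^{1/(1-\rho_i)}\big) & \text{if }-\infty<\rho_i<0,\\
(1,\ a_{ij}) & \text{if }\rho_i=-\infty.
\end{cases}
\]
Thus $\theta_i<1$ exactly when $i\in R$. The Proportional Response map $F$ of~\cite{Zhang,CCT} is
\[
F_{ij}(\bb)=e_i\,\frac{\alpha_{ij}x_{ij}^{\theta_i}}{\sum_k\alpha_{ik}x_{ik}^{\theta_i}}\quad\text{if }\rho_i\ge0,
\qquad\quad
F_{ij}(\bb)=e_i\,\frac{\alpha_{ij}p_j^{\theta_i}}{\sum_k\alpha_{ik}p_k^{\theta_i}}\quad\text{if }\rho_i<0.
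\]
Given $\eta\in(0,1]$ and a positive $\bb^0\in\cB$, we study the dynamic
\begin{equation}\label{eq:rule}
b_{ij}^{t+1}=(b_{ij}^t)^{1-\eta}\,F_{ij}(\bb^t)^{\eta}\,/\,Z_i^t,
\end{equation}
where $Z_i^t$ normalizes buyer $i$'s spending to $e_i$. By the AM--GM inequality, $Z_i^t\le1$. The \emph{undamped} rule $\bb^{t+1}=F(\bb^t)$ is the case $\eta=1$, and the Damped Proportional Response of~\cite{CCT} is the case $\eta=\frac12$.

\paragraph{Market Equilibrium}
A pair $(\bp^*,\bx^*)$ is an equilibrium if each $\bx_i^*$ is a best affordable bundle at prices $\bp^*$, and $\sum_i x_{ij}^*\le1$ with equality when $p_j^*>0$. We discard free goods that add nothing to a buyer's utility. The equilibrium spending is $b_{ij}^*=p_j^*x_{ij}^*$, and $\cB^*$ is the set of all such vectors.

By Eisenberg's theorem~\cite{Eis}, the equilibrium allocations are the maximizers of $\sum_i e_i\log u_i(\bx_i)$ under the supply constraints, and the equilibrium prices are the optimal multipliers. So equilibria exist, the equilibrium utilities $u_i^*>0$ are unique, and any equilibrium prices can be paired with any equilibrium allocation. The buyers' optimality conditions then give the following facts.
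\begin{enumerate}
\item[(E1)] For $i\in R$, the numbers $x_{ij}^*$ and $p_j^*$ are positive and are the same in all equilibria, and $\bb_i^*=F_i(\bb^*)$.
\item[(E2)] For $i\in L$, let $\ell_{ij}=e_ia_{ij}/u_i^*$. Then $p_j^*\ge\ell_{ij}$, with equality if $x_{ij}^*>0$.
\item[(E3)] For $i\in M$, we have $x_{ij}^*=u_i^*a_{ij}$ in all equilibria.
\end{enumerate}

\paragraph{The Potential Function}
In this notation, the potential of~\cite{CCT} is
\[
\Phi(\bb)=\sum_j p_j\log p_j+\sum_{i:\rho_i>0}\sum_j b_{ij}\Big(\frac1{\theta_i}\log\frac{b_{ij}}{\alpha_{ij}}-\log b_{ij}\Big)-\sum_{i:\rho_i<0}\sum_j\frac{b_{ij}}{\theta_i}\log\frac{b_{ij}}{\alpha_{ij}}.
\]
Split $\bb=(\bb_{>0},\bb_{=0},\bb_{<0})$ according to the sign of $\rho_i$. As shown in~\cite{CCT}, $\Phi$ is convex in $\bb_{>0}$ and concave in $\bb_{<0}$, and every equilibrium is a saddle point of $\Phi(\cdot,\bb_{=0}^*,\cdot)$. Define
\[
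G(\bb,\by)=\Phi(\bb_{>0},\bb_{=0}^*,\by_{<0})-\Phi(\by_{>0},\bb_{=0}^*,\bb_{<0}),
\qquad
\Gap(\bb)=\max_{\by\in\cB}G(\bb,\by).
\]
The quantity bounded in~\cite{CCT} is $G(\bb,\bb^*)$. The \emph{duality gap} $\Gap(\bb)$ is a more demanding measure, as $\Gap(\bb)\ge G(\bb,\bb^*)\ge0$.

Scaling all budgets by a common factor scales the spending, $\KL$, $G$ and $\Gap$ by that factor. We therefore do not normalize the budgets in examples.

\section{Results}\label{sec:results}

\subsection{Proportional Response without Damping}

\begin{theorem}\label{thm:undamped}
Suppose the buyers use the undamped rule from a positive $\bb^0$, and let $\bb^*\in\cB^*$.
\begin{enumerate}
\item[(i)] For arbitrary CES utilities, $\sum_{t=1}^T G(\bb^t,\bb^*)\le\KL(\bb^*\|\bb^0)$. From the even start, we also have $\Gap(\frac1T\sum_{t=1}^T\bb^t)\le(\log n)/T$.
\item[(ii)] Suppose no buyer is linear or Leontief, and let $\theta=\max_i\theta_i<1$. Then
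\[
\KL(\bb^*\|\bb^T)\le\theta^T\,\KL(\bb^*\|\bb^0)
\qquad\text{and}\qquad
G(\bb^T,\bb^*)\le\theta^{T-1}\,\KL(\bb^*\|\bb^0).
\]
For a fixed market and start, $\KL(\bb^*\|\bb^T)=O(\theta^{2T})$. Neither the factor $\theta^T$ nor the order $\theta^{2T}$ can be improved.
\end{enumerate}
\end{theorem}

For comparison, Theorem~3.6 of~\cite{CCT} concerns the damped rule and has $\frac{1+\theta}2$ in place of $\theta$. Its bounds also weight buyer $i$'s initial divergence by a factor of order $1/\theta_i$, which is unbounded near the Cobb-Douglas case.

\subsection{Convergence of the Last Iterate}

The next theorem is our main result. It places no restriction on the CES market.

\begin{theorem}\label{thm:main}
For every CES market, every $\eta\in(0,1]$ and every $\delta>0$, there is a constant $C$ with the following property. If all entries of $\bb^0$ are at least $\delta$, then the dynamic~\eqref{eq:rule} converges to some $\bb^\infty\in\cB^*$, and for all $T\ge2$,
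\[
\KL(\bb^\infty\|\bb^T)+\Gap(\bb^T)\le C\,\frac{\log T}{T}
\qquad\text{and}\qquad
\sum_{t<T}\KL(\bb^\infty\|\bb^t)\le C\log T.
\]
\end{theorem}

In the measure of~\cite{CCT}, the last iterate is asymptotically better than the empirical $O(1/T)$ bound.

\begin{theorem}\label{thm:fast}
Fix a CES market and a positive $\bb^0$, and use the undamped rule. Then for every $\bb^*\in\cB^*$,
\[
G(\bb^T,\bb^*)=O\big((\log T/T)^{3/2}\big).
\]
If $\bb^*$ has the same prices as $\bb^\infty$, then $G(\bb^T,\bb^*)=O\big((\log T/T)^2\big)$.
\end{theorem}

The condition on the prices is automatic when there are no Leontief buyers. The exponent $2$ is optimal. To see this, take two linear buyers with unit budgets, the first valuing goods 1 and 2 equally and the second wanting only good 2. Then $y=b_{12}$ is updated to $y/(1+2y)$, so $y^T\sim1/(2T)$. In this market $G(\bb,\bb^*)=(1+y)\log(1+y)+(1-y)\log(1-y)\ge y^2$.

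\subsection{Lower Bounds}

It is natural to ask for a rate of $O(1/T)$ in Theorem~\ref{thm:main}, or for a constant that does not depend on the market. Both are impossible.

\begin{theorem}\label{thm:log}
There are constants $c,\delta>0$ and a market with eight buyers, nine goods and a unique equilibrium $\bb^*$ such that the following holds. For every sufficiently large $T$ there is a start $\bb^0$, with all entries at least $\delta$, from which the undamped rule has
\[
\KL(\bb^*\|\bb^T)\ge c\,\frac{\log T}{T}
\qquad\text{and}\qquad
\Gap(\bb^T)\ge c\,\frac{\log T}{T}.
\]
\end{theorem}

\begin{theorem}\label{thm:nouniform}
For every $\eta\in(0,1]$ there is a $c>0$ such that the following holds. For every $N$ there is a market with two buyers, three goods and a unique equilibrium $\bb^*$ in which the dynamic~\eqref{eq:rule}, from the even start, has $G(\bb^t,\bb^*)\ge c$ for some $t\ge N$.
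\end{theorem}

Taking $\eta=\frac12$ shows that the market-independent empirical bound of~\cite{CCT} has no last-iterate counterpart, at any rate of decay.

\section{Related Work}\label{sec:related}

Proportional Response was first analyzed by Wu and Zhang~\cite{WZ}. For substitutes CES Fisher markets, Zhang~\cite{Zhang} showed that a weighted KL divergence contracts by the factor $\max_i\rho_i$. Birnbaum, Devanur and Xiao~\cite{BDX} identified the rule for linear utilities as a mirror descent and obtained an $O(1/T)$ rate. The rule for complementary buyers, the potential $\Phi$, and the analysis of mixed markets are due to Cheung, Cole and Tao~\cite{CCT}. As far as we know, their bounds were still the best available for this dynamic in mixed markets.

Later work has enlarged each of the two classes of utilities. Cheung, Cole and Tao~\cite{CCT25} treat gross substitutes, proving pointwise convergence and an empirical rate for the prices. Tao and Zheng~\cite{TZ} use a duality that exchanges prices and allocations to treat total complements. Our Lemma~\ref{lem:drop} compares each buyer with the equilibrium, in the manner of~\cite{Zhang,CCT25}. What it adds is that the comparisons for the two kinds of buyers draw on disjoint parts of one divergence. In a different direction, Kolumbus, Levy and Nisan~\cite{KLN} prove convergence under asynchronous activation in linear markets.

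Last-iterate rates for entropic methods are known for matrix games with a unique equilibrium~\cite{WLZL}, and for variational inequalities under a second-order sufficiency condition~\cite{AIMM}. Markets with linear and Leontief buyers need not have either property. Cai et al.~\cite{Cai} showed that optimistic multiplicative weights has no game-independent last-iterate rate, because an exponentially small weight takes a long time to recover. Theorem~\ref{thm:nouniform} realizes their mechanism in a market.

In a linear market with $\ell_{ij}=p_j^*$ for all pairs, Proportional Response is Sinkhorn's matrix scaling algorithm. For that algorithm Wang~\cite{Wang1} proved an $O(\log T/T)$ rate, and then removed the logarithm~\cite{Wang2}, so his bound is sharper than ours in that special case. Theorem~\ref{thm:log} shows that the logarithm cannot be removed from Theorem~\ref{thm:main}.

Two of our tools have well-known antecedents. Error bounds of Hoffman's type were applied to Fisher markets by Gao and Kroer~\cite{GK}, in an analysis of projected gradient methods. The first step of Lemma~\ref{lem:variance} is a KL version of the fact that a sequence has finite length if it is Fej\'er monotone with respect to a set with nonempty interior~\cite[Chapter 5]{BC}.

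\section{Convergence of Undamped Proportional Response}\label{sec:undamped}

Fix a positive $\bb\in\cB$ and an equilibrium $\bb^*$. We want to compute the progress made in one round,
\[
\Gamma(\bb,\bb^*)=\KL(\bb^*\|\bb)-\KL(\bb^*\|F(\bb)).
\]
Define buyer $i$'s allocation error and price error by
\[
X_i=\sum_j p_j^*\,d(x_{ij}^*,x_{ij}),\qquad P_i=\sum_j x_{ij}^*\,d(p_j^*,p_j),
\]
and define the slack
\[
\Lambda(\bb,\bb^*)=\sum_{i\in L}\sum_j(p_j^*-\ell_{ij})\,x_{ij}+\sum_j\Big(1-\sum_i x_{ij}^*\Big)p_j.
\]
All of these are nonnegative.

\begin{lemma}\label{lem:drop}
Let $K_i=\KL(\bb_i^*\|F_i(\bb))$. Then $K_i\le\theta_i(X_i+P_i)$ for $i\in R$, and
\begin{align*}
\Gamma(\bb,\bb^*)=\Lambda(\bb,\bb^*)&+\sum_{i\in L}\Big[P_i+e_i\,\phi\Big(\frac{u_i(\bx_i)}{u_i^*}\Big)\Big]\\
&+\sum_{i\in M}\Big[X_i+e_i\,\phi\Big(\frac{\ip{\bp}{\bx_i^*}}{e_i}\Big)\Big]+\sum_{i\in R}[X_i+P_i-K_i].
\end{align*}
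In particular, $\Gamma(\bb,\bb^*)\ge\Lambda(\bb,\bb^*)\ge0$.
\end{lemma}

\begin{proof}
Expanding $d$ gives
\[
X_i=\sum_j b_{ij}^*\log\frac{x_{ij}^*}{x_{ij}}-e_i+\ip{\bp^*}{\bx_i},
\qquad
P_i=\sum_j b_{ij}^*\log\frac{p_j^*}{p_j}-e_i+\ip{\bp}{\bx_i^*}.
\]
Since $\sum_i x_{ij}=1$ and $\sum_j p_j=\sum_j p_j^*=1$, summing over the buyers yields
\begin{equation}\label{eq:chain}
\KL(\bb^*\|\bb)=\sum_i(X_i+P_i)+\sum_j\Big(1-\sum_i x_{ij}^*\Big)p_j.
\end{equation}

For $i\in L$, put $s=u_i(\bx_i)/u_i^*$. Then $F_{ij}=\ell_{ij}x_{ij}/s$ and $b_{ij}^*=\ell_{ij}x_{ij}^*$, so $K_i=\sum_j b_{ij}^*\log(x_{ij}^*/x_{ij})+e_i\log s$. As $\sum_j\ell_{ij}x_{ij}=e_is$, we get $X_i-K_i=\sum_j(p_j^*-\ell_{ij})x_{ij}+e_i\phi(s)$.

For $i\in M$, put $s=\ip{\bp}{\bx_i^*}/e_i$. Then $F_{ij}=x_{ij}^*p_j/s$, so $K_i=\sum_j b_{ij}^*\log(p_j^*/p_j)+e_i\log s$ and $P_i-K_i=e_i\phi(s)$. Subtracting $\sum_i K_i$ from~\eqref{eq:chain} now gives the identity.

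For $i\in R$, put $s_j=x_{ij}/x_{ij}^*$ if $\rho_i\ge0$, and $s_j=p_j/p_j^*$ otherwise. By (E1), $F_{ij}$ is proportional to $b_{ij}^*s_j^{\theta_i}$. Using $\log s\le s-1$ and then $s^{\theta_i}-1\le\theta_i(s-1)$,
\begin{equation}\label{eq:regular}
K_i=e_i\log\Big(\sum_j\frac{b_{ij}^*}{e_i}s_j^{\theta_i}\Big)-\sum_j b_{ij}^*\log s_j^{\theta_i}
\le\sum_j b_{ij}^*\,\phi(s_j^{\theta_i})\le\theta_i\sum_j b_{ij}^*\,\phi(s_j).
\end{equation}
The last sum equals $X_i$ if $\rho_i\ge0$, and $P_i$ otherwise.
\end{proof}

\begin{lemma}\label{lem:step}
If $\by\in\cB$ and $\by_{=0}=\bb_{=0}^*$, then $G(F(\bb),\by)\le\KL(\by\|\bb)-\KL(\by\|F(\bb))$.
\end{lemma}

\begin{proof}
Let $\bb^+=F(\bb)$, and note that $\bb_{=0}^+=\bb_{=0}^*$. For each buyer, $\alpha_{ij}$ is proportional to $b_{ij}^+x_{ij}^{-\theta_i}$ or to $b_{ij}^+p_j^{-\theta_i}$, according to the sign of $\rho_i$. Substituting this in $\Phi$ shows that for every $\by$ as in the lemma,
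\[
\Phi(\by)=\Phi_0+\KL(\bp(\by)\|\bp)-\sum_{i:\rho_i>0}\KL(\by_i\|\bb_i)+\sum_{i:\rho_i>0}\frac{\KL(\by_i\|\bb_i^+)}{\theta_i}-\sum_{i:\rho_i<0}\frac{\KL(\by_i\|\bb_i^+)}{\theta_i},
\]
where $\bp(\by)$ is the price vector of $\by$, and $\Phi_0$ does not depend on $\by$. The log-sum inequality gives $0\le\KL(\bp(\by)\|\bp)\le\KL(\by\|\bb)$. We use the upper bound at the first of the following two points and the lower bound at the second. As $\theta_i\le1$,
\begin{align*}
\Phi(\bb_{>0}^+,\by_{=0},\by_{<0})&\le\Phi_0+\sum_{i:\rho_i\le0}\big[\KL(\by_i\|\bb_i)-\KL(\by_i\|\bb_i^+)\big],\\
\Phi(\by_{>0},\by_{=0},\bb_{<0}^+)&\ge\Phi_0-\sum_{i:\rho_i>0}\big[\KL(\by_i\|\bb_i)-\KL(\by_i\|\bb_i^+)\big].
\end{align*}
Subtracting proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undamped}]
Summing Lemma~\ref{lem:step} over the rounds gives $\sum_{t=1}^T G(\bb^t,\by)\le\KL(\by\|\bb^0)$. Part (i) follows, since $G(\cdot,\by)$ is convex and $\KL(\by\|\bb^0)\le\log n$ for the even start.

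In part (ii) all buyers are in $R$. Lemma~\ref{lem:drop} and~\eqref{eq:chain} give $\KL(\bb^*\|F(\bb))\le\theta\,\KL(\bb^*\|\bb)$, and Lemma~\ref{lem:step} gives $G(\bb^T,\bb^*)\le\KL(\bb^*\|\bb^{T-1})$. This proves the two displayed bounds. It follows that the ratios $s_j$ in round $t$ are $1+O(\theta^{t/2})$. Near $s=1$ we have $\phi(s^{\theta_i})\le\theta_i^2(1+O(|s-1|))\phi(s)$. So by~\eqref{eq:regular}, round $t$ contracts the divergence by $\theta^2(1+O(\theta^{t/2}))$, and the product of these factors is $O(\theta^{2T})$.

For tightness, take one complementary buyer with $\theta_1=\theta$, and two goods with equal coefficients. Each round multiplies $\lambda=\log(b_{11}/b_{12})$ by $\theta$, and $\KL(\bb^*\|\bb)=\log\cosh(\lambda/2)$. The ratio $\KL(\bb^*\|\bb^T)/\KL(\bb^*\|\bb^0)$ tends to $\theta^T$ as the initial $\lambda$ tends to infinity. For a fixed initial $\lambda\ne0$ it is $\Theta(\theta^{2T})$.
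\end{proof}

\section{Last-Iterate Analysis}\label{sec:last}

In this section, constants depend only on the market, $\eta$ and $\delta$. We use two standard results.

\begin{lemma}[Hoffman~\cite{Hof}]\label{lem:hoffman}
For every feasible finite system of linear equations and inequalities there is a $C$ such that a point violating each constraint by at most $\eps$ is within distance $C\eps$ of a solution.
\end{lemma}

\begin{lemma}[Csisz\'ar~\cite{Csi}]\label{lem:csiszar}
Let $\bb$ be a positive probability vector, and let $\hat\bb$ minimize $\KL(\cdot\|\bb)$ over a closed convex set $Q$ of probability vectors. Then $\KL(\by\|\hat\bb)+\KL(\hat\bb\|\bb)\le\KL(\by\|\bb)$ for all $\by\in Q$.
\end{lemma}

\paragraph{The Equilibrium Polytope}
Let $E^+$ be the set of pairs with positive spending in some equilibrium. Let $J_0$ be the set of goods that are free in every equilibrium. Only Leontief buyers want these goods. Let $J_1$ be the set of goods $j$ such that $(i,j)\in E^+$ for some $i\notin M$. By (E1), (E2) and the pairing property, the price $p_j^*$ of a good in $J_1$ is the same in all equilibria. Note also that $(i,j)\in E^+$ whenever $i\notin L$ and $j\notin J_0$.

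Write $\|\cdot\|_+$ for the Euclidean norm of the coordinates in $E^+$, and $\sigma(\bb)$ for the total spending outside $E^+$. By~\eqref{eq:d}, for $\bb^*\in\cB^*$,
\begin{equation}\label{eq:compare}
\tfrac12\|\bb-\bb^*\|_+^2+\sigma(\bb)\le\KL(\bb^*\|\bb)\le\kappa^{-1}\|\bb-\bb^*\|_+^2+\sigma(\bb),
\end{equation}
where the upper bound holds if $\bb\ge\kappa$ on $E^+$.

The \emph{residual} $\br(\bb)$ is the vector with the entries
\[
\begin{array}{ll}
u_i(\bx_i)-u_i^*\quad(i\in L),\qquad & p_j-p_j^*\quad(j\in J_1),\\[2pt]
x_{ij}-x_{ij}^*\quad(i\notin L,\ j\notin J_0),\qquad & \ip{\bp}{\bx_i^*}-e_i\quad(i\in M).
\end{array}
\]
It does not depend on the choice of equilibrium, and its norm $r(\bb)$ is bounded.

\begin{lemma}\label{lem:polytope}
$\cB^*$ is the polytope consisting of those $\bb\in\cB$ that satisfy
\begin{enumerate}
\item[(a)] $b_{ij}=0$ for $i\in L$ and $(i,j)\notin E^+$;
\item[(b)] $p_j=p_j^*$ for $j\in J_1$;
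\item[(c)] $b_{ij}=x_{ij}^*p_j$ for $i\notin L$ and $j\notin J_0$;
\item[(d)] $\ip{\bp}{\bx_i^*}=e_i$ for $i\in M$;
\item[(e)] $p_j\ge\ell_{ij}$ for $i\in L$.
\end{enumerate}
Moreover, a positive $\bb\in\cB$ violates each of the equations (a)--(d) by at most $Cr(\bb)$.
\end{lemma}

\begin{proof}
Every equilibrium satisfies (a)--(e). Conversely, given a solution $\bb$, put $\bx_i'=\bx_i^*$ for $i\notin L$, and $x_{ij}'=b_{ij}/p_j$ for $i\in L$. At prices $\bp$, each $\bx_i'$ is a best affordable bundle and costs $e_i$. This follows from (b) for $i\in R$, from (d) for $i\in M$, and from (a), (b) and (e) for $i\in L$.

By (c), $\bx'$ sells exactly one unit of each good $j\notin J_0$ with $p_j>0$. Every other good is wanted only by Leontief buyers, so it is not oversold. Since $\sum_j p_j\sum_i x_{ij}'=1=\sum_j p_j$, all goods with positive prices are sold out. So $(\bp,\bx')$ is an equilibrium. Hence $\bp$ vanishes on $J_0$, and $\bb$ is the spending of this equilibrium.

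The last claim is immediate for (b)--(d). For (a), consider the following linear system in nonnegative variables $(\bx_i')_{i\in L}$:
\[
u_i(\bx_i')\ge u_i^*\quad(i\in L),\qquad\sum_{i\in L}x_{ij}'\le1-\sum_{i\notin L}x_{ij}^*\quad(j\notin J_0).
\]
A solution, completed by $(\bx_i^*)_{i\notin L}$, maximizes $\sum_i e_i\log u_i$. It is therefore an equilibrium allocation, and so the solution vanishes outside $E^+$. The allocation of $\bb$ violates this system by at most $Cr(\bb)$. Lemma~\ref{lem:hoffman} gives $b_{ij}\le x_{ij}\le Cr(\bb)$ for the pairs in (a).
\end{proof}

\begin{lemma}\label{lem:residual}
For each $\kappa>0$ there are $c,C>0$ such that for all positive $\bb\in\cB$ and all $\bb^*\in\cB^*$:
\begin{enumerate}
\item[(i)] if $\bb^*\ge\kappa$ on $E^+$, then $\Gamma(\bb,\bb^*)\ge c\,r(\bb)^2$;
\item[(ii)] if $\bb\ge\kappa$ on $E^+$, then $\Gamma(\bb,\bb^*)\le\Lambda(\bb,\bb^*)+Cr(\bb)^2$.
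\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:drop}, $\Gamma-\Lambda$ is within constant factors of
\[
\sum_{i\in L}\phi\Big(\frac{u_i(\bx_i)}{u_i^*}\Big)+\sum_{j\in J_1}\sum_{i\notin M}x_{ij}^*\,d(p_j^*,p_j)+\sum_{j\notin J_0}\sum_{i\notin L}p_j^*\,d(x_{ij}^*,x_{ij})+\sum_{i\in M}\phi\Big(\frac{\ip{\bp}{\bx_i^*}}{e_i}\Big).
\]
All arguments of $d$ and $\phi$ are bounded above. In case (i), the weights $\sum_{i\notin M}x_{ij}^*$ and $p_j^*$ are at least $\kappa$. In case (ii), the arguments of $\phi$ and the second arguments of $d$ are bounded away from zero. Both claims now follow from~\eqref{eq:d}.
\end{proof}

The residual says nothing about the inequalities (e). This is the source of the stalling described in the introduction.

\paragraph{Monotonicity}
Since $Z_i^t\le1$, the update~\eqref{eq:rule} gives
\begin{equation}\label{eq:fejer}
\KL(\bb^*\|\bb^t)-\KL(\bb^*\|\bb^{t+1})\ge\eta\,\Gamma(\bb^t,\bb^*)\ge0\qquad\text{for all }\bb^*\in\cB^*.
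\end{equation}
Let $\Delta_t=\min_{\bb^*\in\cB^*}\KL(\bb^*\|\bb^t)$, and let $\hat\bb^t$ attain the minimum. As $\cB^*$ is convex, we can fix $\bb^\circ\in\cB^*$ with support $E^+$. By Lemma~\ref{lem:csiszar} and~\eqref{eq:fejer},
\[
\KL(\bb^\circ\|\hat\bb^t)\le\KL(\bb^\circ\|\bb^t)\le\KL(\bb^\circ\|\bb^0)\le\log(1/\delta).
\]
So there is a constant $\kappa>0$ such that $\bb^t\ge\kappa$ and $\hat\bb^t\ge\kappa$ on $E^+$ for all $t$. Write $r_t=r(\bb^t)$ and $\sigma_t=\sigma(\bb^t)$. Applying~\eqref{eq:fejer} and Lemma~\ref{lem:residual}(i) with $\bb^*=\hat\bb^t$ gives
\begin{equation}\label{eq:descent}
\Delta_t-\Delta_{t+1}\ge c\,r_t^2.
\end{equation}

\paragraph{The Time Average}
Define
\[
S_T=1+\sum_{t<T}r_t\qquad\text{and}\qquad\bar\bb^T=\frac1T\sum_{t<T}\bb^t,
\]
and let $\tilde\bb^t$ be the orthogonal projection of $\bb^t$ onto the affine hull of $\cB^*$. This vector vanishes outside $E^+$, but it may have negative entries.

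\begin{lemma}\label{lem:average}
For each $T\ge1$ there is a $\check\bb^T\in\cB^*$ with $\|\bar\bb^T-\check\bb^T\|\le CS_T/T$. Furthermore,
\[
\sum_{t<T}\big(\sigma_t+\|\bb^t-\tilde\bb^t\|^2\big)\le CS_T.
\]
\end{lemma}

\begin{proof}
Consider any pair $(i,j)$ with $i\in L$. By~\eqref{eq:rule},
\[
1\ge b_{ij}^T\ge\delta\prod_{t<T}\Big(\frac{\ell_{ij}}{p_j^t}\cdot\frac{u_i^*}{u_i(\bx_i^t)}\Big)^{\eta}.
\]
As $\log(u_i(\bx_i^t)/u_i^*)\le Cr_t$, we obtain $\sum_{t<T}\log(\ell_{ij}/p_j^t)\le CS_T$. Writing $\bar\bp$ for the prices of $\bar\bb^T$, it follows that
\begin{equation}\label{eq:threshold}
\frac12\sum_{t<T}(p_j^t-\ell_{ij})^2\le\sum_{t<T}d(\ell_{ij},p_j^t)\le CS_T+T(\bar p_j-\ell_{ij}).
\end{equation}
In particular, $\bar\bb^T$ violates (e) by at most $CS_T/T$. By Lemma~\ref{lem:polytope}, the same holds for the linear equations (a)--(d). Lemma~\ref{lem:hoffman} now provides $\check\bb^T$. Since $\sigma(\check\bb^T)=0$, we also get $\sum_{t<T}\sigma_t=T\sigma(\bar\bb^T)\le CS_T$.

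Let $I$ be the set of pairs for which (e) holds with equality on all of $\cB^*$. For these pairs $|\bar p_j-\ell_{ij}|\le CS_T/T$, so the left side of~\eqref{eq:threshold} is at most $CS_T$. The affine hull of a polytope is cut out by the constraints that are tight on the whole polytope. Here these are the budget equations, (a)--(d), the equations $b_{ij}=0$ outside $E^+$, and the equations $p_j=\ell_{ij}$ for $(i,j)\in I$. Hence
\[
\|\bb^t-\tilde\bb^t\|^2\le C\Big(r_t^2+\sigma_t^2+\sum_{(i,j)\in I}(p_j^t-\ell_{ij})^2\Big).
\]
Sum over $t$, using that $r_t$ and $\sigma_t$ are bounded.
\end{proof}

\paragraph{From the Average to the Iterates}
It remains to control the motion parallel to $\cB^*$. Here we exploit the fact that~\eqref{eq:fejer} holds for all equilibria at once.

\begin{lemma}\label{lem:variance}
$\sum_{t<T}\Delta_t\le CS_T$.
\end{lemma}

\begin{proof}
Let $\bg^s=\log(\bb^s/\bb^{s+1})$. For $\bb^*\in\cB^*$, we have
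\[
\ip{\bb^*}{\bg^s}=\KL(\bb^*\|\bb^{s+1})-\KL(\bb^*\|\bb^s)\le0,
\]
and therefore $\sum_s|\ip{\bb^*}{\bg^s}|\le\log(1/\delta)$. Let $V$ be the linear span of $\cB^*$, and apply this to a fixed basis of $V$ consisting of equilibria. We obtain numbers $\gamma_s\ge0$ with $\sum_s\gamma_s\le C$ such that $|\ip{\bv}{\bg^s}|\le\gamma_s\|\bv\|$ for all $\bv\in V$.

Orthogonal projection onto the affine hull is affine and nonexpansive, and it fixes $\check\bb^{s+1}$. So Lemma~\ref{lem:average} gives
\[
\sum_{t\le s}\tilde\bb^t=(s+1)\,\check\bb^{s+1}+\bv^s,\qquad\text{where }\bv^s\in V\text{ and }\|\bv^s\|\le CS_{s+1}.
\]
Exchanging the order of summation and using $\ip{\check\bb^{s+1}}{\bg^s}\le0$,
\begin{equation}\label{eq:abel}
\sum_{t<T}\ip{\tilde\bb^t}{\log(\bb^t/\bb^T)}=\sum_{s<T}\Big\langle\sum_{t\le s}\tilde\bb^t,\ \bg^s\Big\rangle\le\sum_{s<T}CS_{s+1}\gamma_s\le CS_T.
\end{equation}

We next bound each term on the left from below. We have
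\[
\sum_{E^+}b_{ij}^t\log\frac{b_{ij}^t}{b_{ij}^T}=\sum_{E^+}d(b_{ij}^t,b_{ij}^T)+\sigma_T-\sigma_t\ge\tfrac12\|\bb^t-\bb^T\|_+^2-\sigma_t,
\]
and $\|\log(\bb^t/\bb^T)\|_+\le\kappa^{-1}\|\bb^t-\bb^T\|_+$. Hence
\begin{align*}
\ip{\tilde\bb^t}{\log(\bb^t/\bb^T)}&\ge\tfrac12\|\bb^t-\bb^T\|_+^2-\sigma_t-\kappa^{-1}\|\bb^t-\tilde\bb^t\|\,\|\bb^t-\bb^T\|_+\\
&\ge\tfrac14\|\bb^t-\bb^T\|_+^2-\sigma_t-\kappa^{-2}\|\bb^t-\tilde\bb^t\|^2.
\end{align*}
The mean minimizes the sum of squared distances. So~\eqref{eq:abel} and Lemma~\ref{lem:average} yield
\[
\sum_{t<T}\|\bb^t-\bar\bb^T\|_+^2\le\sum_{t<T}\|\bb^t-\bb^T\|_+^2\le CS_T.
\]
Replacing $\bar\bb^T$ by $\check\bb^T$ adds at most $CS_T^2/T$ to the left side, and this is at most $CS_T$ because $S_T\le CT$. Finally,~\eqref{eq:compare} gives $\Delta_t\le\kappa^{-1}\|\bb^t-\check\bb^T\|_+^2+\sigma_t$. Summing over $t$ proves the lemma.
\end{proof}

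\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:descent} and the inequality $1-s\le\log(1/s)$, for $T\ge2$,
\[
\sum_{t<T}\frac{r_t^2}{\Delta_t+1/T}\le C\sum_{t<T}\log\frac{\Delta_t+1/T}{\Delta_{t+1}+1/T}\le C\log(1+T\Delta_0)\le C\log T.
\]
The Cauchy--Schwarz inequality and Lemma~\ref{lem:variance} now give
\[
(S_T-1)^2\le C\log T\cdot\sum_{t<T}(\Delta_t+1/T)\le CS_T\log T.
\]
Therefore
\begin{equation}\label{eq:S}
S_T\le C\log T\qquad\text{and}\qquad\sum_{t<T}\Delta_t\le C\log T.
\end{equation}
As $\Delta_t$ is nonincreasing, $\Delta_T\le C\log T/T$.

For $s\ge t$, inequalities~\eqref{eq:d} and~\eqref{eq:fejer} give $\|\bb^s-\hat\bb^t\|^2\le2\Delta_t$. So $(\bb^t)$ is a Cauchy sequence, its limit $\bb^\infty$ lies in $\cB^*$, and $\|\bb^t-\bb^\infty\|^2\le8\Delta_t$. By~\eqref{eq:compare}, $\sigma_t\le\Delta_t$, and hence $\KL(\bb^\infty\|\bb^t)\le C\Delta_t$. This proves both bounds on the divergence. Since $\bb^\infty\ge\kappa$ on $E^+$, the bound on the duality gap follows from Lemma~\ref{lem:gap} below.
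\end{proof}

\section{Convergence of the Potential Function}\label{sec:potential}

\paragraph{The Duality Gap}
Let $\bb^*\in\cB^*$, let $\by\in\cB$ have $\by_{=0}=\bb_{=0}^*$, and let $\bq$ be the prices of $\by$. Using (E1)--(E3) to eliminate the coefficients $\alpha_{ij}$ from $\Phi$ gives
\begin{align}
\Phi(\by)-\Phi(\bb^*)=\sum_j\Psi_j&+\sum_{i\in L}\sum_j y_{ij}\log\frac{p_j^*}{\ell_{ij}}\label{eq:expand}\\
&+\sum_{i:0<\rho_i<1}\frac{1-\theta_i}{\theta_i}\KL(\by_i\|\bb_i^*)-\sum_{i:-\infty<\rho_i<0}\frac{1-\theta_i}{\theta_i}\KL(\by_i\|\bb_i^*),\notag
\end{align}
where
\[
\Psi_j=q_j\log q_j-\sum_{i:\rho_i\ge0}y_{ij}\log p_j^*-\sum_{i:\rho_i<0}y_{ij}\log\frac{y_{ij}}{x_{ij}^*}.
\]
Indeed, the substitution shows that the two sides differ by a constant, and both vanish at $\by=\bb^*$.

\begin{lemma}\label{lem:gap}
If $\bb^*\in\cB^*$ and $\bb^*\ge\kappa>0$ on $E^+$, then $\Gap(\bb)\le C\,\KL(\bb^*\|\bb)$ for all positive $\bb\in\cB$. Here $C$ depends only on the market and $\kappa$.
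\end{lemma}

\begin{proof}
Let $D=\KL(\bb^*\|\bb)$ and $Q_i=\sum_{j:(i,j)\in E^+}b_{ij}\log(b_{ij}/b_{ij}^*)$. Buyer $i$ spends at most $e_i$ in $E^+$, so $Q_i\le\sum_{j:(i,j)\in E^+}d(b_{ij},b_{ij}^*)$. By~\eqref{eq:d} and~\eqref{eq:compare}, $Q_i\le CD$ and $\sigma(\bb)\le D$.

First take $\by_{>0}=\bb_{>0}$ in~\eqref{eq:expand}, with $\by_{<0}$ arbitrary. Let $s_j$ be the linear buyers' spending on good $j$ outside $E^+$. All other pairs have $x_{ij}^*>0$, and $\sum_i x_{ij}^*\le1$. Since $q_j\le1$, the log-sum inequality gives
\[
q_j\log q_j\le s_j+(q_j-s_j)\log(q_j-s_j)\le s_j+\sum_{i:x_{ij}^*>0}y_{ij}\log\frac{y_{ij}}{x_{ij}^*}.
\]
So $\sum_j\Psi_j\le C\sigma(\bb)+\sum_{i:\rho_i>0}Q_i$. The remaining three terms in~\eqref{eq:expand} are at most $C\sigma(\bb)$, $CD$ and $0$, respectively. Thus $\Phi(\by)-\Phi(\bb^*)\le CD$.

Now take $\by_{<0}=\bb_{<0}$, with $\by_{>0}$ arbitrary. For $j\in J_0$ we have $\Psi_j\ge\sum_i b_{ij}\log x_{ij}^*\ge-Cq_j$, and $\sum_{j\in J_0}q_j\le\sigma(\bb)$. For the other goods,
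\[
\sum_{j\notin J_0}\Psi_j=\sum_{j\notin J_0}q_j\log\frac{q_j}{p_j^*}-\sum_{i:\rho_i<0}Q_i\ge\sum_{j\notin J_0}(q_j-p_j^*)-CD\ge-\sigma(\bb)-CD.
\]
The remaining three terms in~\eqref{eq:expand} are at least $0$, $0$ and $-CD$. Thus $\Phi(\by)-\Phi(\bb^*)\ge-CD$, and the lemma follows.
\end{proof}

\paragraph{The Gap against a Fixed Equilibrium}
For the rest of this section, $\eta=1$ and constants may depend on $\bb^0$. Let $\eps_T=\log T/T$, $D_t=\KL(\bb^\infty\|\bb^t)$ and $\bv^t=\bb^t-\bb^\infty$. Then $\|\bv^t\|^2+\sigma_t=O(D_t)$ and $D_t=O(\eps_t)$. We use the bilinear form $(\bv,\bv')=\sum_{E^+}v_{ij}v_{ij}'/b_{ij}^\infty$.

\begin{lemma}\label{lem:rsmall}
$r_T=O(\eps_T)$.
\end{lemma}

\begin{proof}
At $\bb^\infty$, every denominator and every base of a fractional power in the formulas for $F$ and $\br$ is positive. So both maps are smooth near $\bb^\infty$, with $F(\bb^\infty)=\bb^\infty$ and $\br(\bb^\infty)=0$. Let $U$ be the space of vectors that are supported on $E^+$ and sum to zero for each buyer. Near $\bb^\infty$, the map $F$ sends $\bb^\infty+U$ to itself. Let $A$ and $W$ be the derivatives of $F$ and $\br$ at $\bb^\infty$, restricted to $U$.

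By continuity, Lemma~\ref{lem:residual}(i) with $\bb^*=\bb^\infty$ also holds for $\bb\in\bb^\infty+U$ near $\bb^\infty$. Comparing second-order terms gives
\[
(\bv,\bv)-(A\bv,A\bv)\ge c\,\|W\bv\|^2\qquad\text{for all }\bv\in U.
\]
Hence $\sum_k\|WA^k\bv\|^2<\infty$ for all $\bv$, and so $WA^k\to0$. The rows of the matrices $WA^k$ span a finite-dimensional space which is invariant under right multiplication by $A$, and on which the powers of $A$ tend to zero. Therefore $\|WA^k\|\le C\lambda^k$ for some $\lambda\in(0,1)$.

Let $\Pi$ be the orthogonal projection onto $U$. Then $\|\bv^t-\Pi\bv^t\|=O(\sigma_t)$, so Taylor's theorem gives, for large $t$,
\[
\Pi\bv^{t+1}=A\,\Pi\bv^t+O(D_t),\qquad\br(\bb^t)=W\,\Pi\bv^t+O(D_t).
\]
Unrolling the recurrence, $r_T\le C\big(\lambda^T+\sum_{t\le T}\lambda^{T-t}D_t\big)=O(\eps_T)$.
\end{proof}

\begin{lemma}\label{lem:tail}
For every $\bb^*\in\cB^*$, $\sum_{t\ge T}\Lambda(\bb^t,\bb^*)=O(\eps_T)$.
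\end{lemma}

\begin{proof}
Let $H_t=\KL(\bb^*\|\bb^t)-\KL(\bb^*\|\bb^\infty)$. This sequence decreases to zero, and by Lemma~\ref{lem:drop} the sum in question is at most $H_T$. Uniformly over $\bb^*\in\cB^*$,
\[
H_t=D_t+\sum_{E^+}(b_{ij}^*-b_{ij}^\infty)\log\frac{b_{ij}^\infty}{b_{ij}^t}=-(\bb^*-\bb^\infty,\bv^t)+O(D_t).
\]
Average over $t<T$. By Theorem~\ref{thm:main}, Lemma~\ref{lem:average} and~\eqref{eq:S},
\begin{equation}\label{eq:cone}
0\le H_T\le-(\bb^*-\bb^\infty,\ \check\bb^T-\bb^\infty)+O(\eps_T).
\end{equation}
Since $\cB^*$ is a polytope, there is a $c>0$ such that every ray from $\bb^\infty$ through another point of $\cB^*$ stays in $\cB^*$ for a length of at least $c$. If $\check\bb^T\ne\bb^\infty$, apply~\eqref{eq:cone} to the equilibrium at distance $c$ along the ray through $\check\bb^T$. This gives $\|\check\bb^T-\bb^\infty\|=O(\eps_T)$. Substituting back in~\eqref{eq:cone} shows that $H_T=O(\eps_T)$ for every $\bb^*$.
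\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
By Lemmas~\ref{lem:step},~\ref{lem:residual}(ii) and~\ref{lem:rsmall},
\[
G(\bb^{T+1},\bb^*)\le\Lambda(\bb^T,\bb^*)+O(\eps_T^2).
\]
Up to constant factors, $\Lambda(\bb^t,\bb^*)$ is a sum of quantities of two kinds. The first are the $b_{ij}^t$ with $i\in L$ and $p_j^*>\ell_{ij}$. The second are the $p_j^t$ with $\sum_i x_{ij}^*<1$, and these goods lie in $J_0$. In round $t$ they are multiplied by, respectively,
\[
\frac{\ell_{ij}\,u_i^*}{p_j^t\,u_i(\bx_i^t)}=\frac{\ell_{ij}}{p_j^\infty}+O(\sqrt{\eps_t})
\qquad\text{and}\qquad
\sum_i\frac{e_ix_{ij}^*}{\ip{\bp^t}{\bx_i^*}}=\sum_i x_{ij}^*+O(\sqrt{\eps_t}).
\]
If $\bp^*=\bp^\infty$, the limits of these factors are less than $1$. Then $\Lambda$ decays geometrically, which proves the second claim.

In general the limits are at most $1$. So for large $T$ we have $\Lambda(\bb^t,\bb^*)\ge c\,\Lambda(\bb^T,\bb^*)$ whenever $T-\eps_T^{-1/2}\le t\le T$. Summing over these rounds and using Lemma~\ref{lem:tail} gives $\Lambda(\bb^T,\bb^*)=O(\eps_T^{3/2})$.
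\end{proof}

\section{Lower Bounds for the Last Iterate}\label{sec:lower}

\subsection{The Logarithm is Necessary}

We now prove Theorem~\ref{thm:log}. The goods are $1,\dots,7,+,-$, and all nonzero coefficients $a_{ij}$ equal $1$. Buyers $1,\dots,7$ are linear and have budget $1$. Buyer $i$ wants good $i$, and also good $i+1$ if $i<7$. In addition, buyer 1 wants goods $+$ and $-$. The eighth buyer is Leontief, has budget $2$, and wants goods $+$ and $-$.

There is an equilibrium in which all prices are $1$, buyer $i\le7$ receives good $i$, and the Leontief buyer receives goods $+$ and $-$. It is unique. By Lemma~\ref{lem:polytope}, every equilibrium has $p_j=1$ for $j\le7$, $p_\pm\ge1$ and $p_++p_-=2$. The Leontief buyer's bundle is fixed by (E3), and the spending along the path is then forced.

The idea is as follows. The path pushes buyer 1's spending on goods $\pm$ down to a polynomially small level. A price imbalance between these two goods then oscillates, and it loses amplitude only in the $O(1/\log T)$ fraction of rounds in which that spending is significant.

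Write $y_\pm$ for buyer 1's spending on goods $\pm$, and define $\zeta,\nu,\omega,g,\xi,h$ by
\[
\zeta=y_++y_-,\qquad\nu=1+\zeta/2,\qquad p_\pm=\nu(1\pm\omega),\qquad y_\pm=g\,e^{\pm\xi},\qquad h=\omega^2+\zeta.
\]
For these scalars, time is written as a subscript. We will choose a small constant $\delta$, then a small constant $\gamma\le\frac18$, and finally take $T$ large. Initially $b_{i,i+1}=\frac16$ for $i\le6$, $y_\pm=\delta$, and each linear buyer $i$ spends the rest of her budget on good $i$. The Leontief buyer spends $1\pm(1+\delta)\omega_0$ on goods $\pm$, where
\[
\omega_0=\sqrt{\gamma\log T/T}.
\]
This agrees with the definition of $\omega$.

\paragraph{The Path}
Let $z_i=x_{i,i+1}$ for $1\le i\le6$, and $z_0=z_7=0$. Let $u_i^t$ be buyer $i$'s utility in round $t$, and $U_i(t)=\sum_{s<t}\log u_i^s$.

\begin{lemma}\label{lem:path}
For all $t$, $z_i^t\le12/(t+36)$. For $t\ge1$, $U_1(t)\ge3\log t-C$, with $C$ an absolute constant.
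\end{lemma}

\begin{proof}
We have $u_i=1-z_{i-1}+z_i$ for $2\le i\le7$, and $u_1=1+z_1+x_{1+}+x_{1-}$. With primes denoting the next round,
\begin{equation}\label{eq:odds}
\frac{z_i'}{1-z_i'}=\frac{z_i}{1-z_i}\cdot\frac{u_{i+1}}{u_i}\le\frac{z_i}{1-z_{i-1}+z_i}\cdot\frac{1-z_i+z_{i+1}}{1-z_i}.
\end{equation}
The right side is nondecreasing in each of $z_{i-1},z_i,z_{i+1}$. Let $k_i=i(7-i)\le12$ and $\tau=t+36$. We claim that $z_i^t\le k_i/\tau$. This holds for $t=0$. If it holds at time $t$, then since $k_{i+1}-k_i=k_i-k_{i-1}-2$, the right side of~\eqref{eq:odds} is at most
\[
\frac{k_i}{\tau-k_i}\Big(1-\frac2{\tau+k_i-k_{i-1}}\Big)\le\frac{k_i}{\tau-k_i}\Big(1-\frac1{\tau+1-k_i}\Big)=\frac{k_i}{\tau+1-k_i}.
\]
This is the claim at time $t+1$.

The equality in~\eqref{eq:odds} now gives $U_{i+1}(t)\le U_i(t)-\log t+C$, and so $\sum_{i\le7}U_i(t)\le7U_1(t)-21\log t+C$. On the other hand, the seven numbers $1-z_{i-1}+z_i$ sum to $7$, and each is within $12/\tau$ of $1$. Hence $\sum_{i\le7}\log u_i^t\ge-C/\tau^2$, and $\sum_{i\le7}U_i(t)\ge-C$. Combining the two estimates proves the lemma.
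\end{proof}

\paragraph{The Oscillation}
In the next round, the Leontief buyer spends $1\pm\omega$ on goods $\pm$, and $y_\pm'=y_\pm/(u_1\nu(1\pm\omega))$. Since $y_+-y_-=\zeta\tanh\xi$, this gives
\begin{equation}\label{eq:osc}
\xi'=\xi-\artanh\omega,\qquad g'=\frac{g}{u_1\nu\sqrt{1-\omega^2}},\qquad\omega'-\omega=\frac{\zeta'}2(\tanh\xi'-\omega').
\end{equation}
Suppose $h\le\frac14$ in round $t$. Then $p_\pm\ge\frac12$ and $\zeta'\le2\zeta$, and by Lemma~\ref{lem:path},
\begin{equation}\label{eq:unu}
0\le u_1\nu-1\le C\big(\zeta+1/(t+1)\big).
\end{equation}
The last equation in~\eqref{eq:osc} yields $\omega'^2-\omega^2=\zeta'\omega\tanh\xi'+O(\zeta h)$. The update of $y_\pm$ yields $\zeta'(1+\omega\tanh\xi')=\zeta/(u_1\nu)$. So $h'-h=\zeta/(u_1\nu)-\zeta+O(\zeta h)$, and for $t\ge1$,
\begin{equation}\label{eq:energy}
-C_0\,\zeta_t\,(h_t+1/t)\le h_{t+1}-h_t\le C_0\,\zeta_t\,h_t.
\end{equation}
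Also, if $|\omega_s|\le\frac12$ for all $s<t$, then~\eqref{eq:osc} and Lemma~\ref{lem:path} give
\begin{equation}\label{eq:g}
g_t\le C\delta\,t^{-3}\exp\Big(\sum_{s<t}\omega_s^2\Big).
\end{equation}
All constants so far are absolute. Let $t_1=\lceil\sqrt T\,\rceil$, and note that $\omega_0t_1\to\infty$ as $T\to\infty$.

\begin{lemma}\label{lem:early}
If $\delta$ is a sufficiently small absolute constant and $T$ is large, then $\omega_0/2\le\omega_t\le\omega_0$ and $\zeta_t\le C\delta t^{-5/2}$ for $1\le t\le t_1$. In particular, $\omega_0^2/4\le h_{t_1}\le2\omega_0^2$.
\end{lemma}

\begin{proof}
Suppose the bounds on $\omega$ hold before time $t$. Then $-2t\omega_0\le\xi_t\le0$. For large $T$, the inequality $2t\omega_0\le1+\frac12\log t$ holds at $t=1$ and at $t=t_1$, and so by concavity it holds in between. By~\eqref{eq:g}, $\zeta_t\le2g_te^{|\xi_t|}\le C\delta t^{-5/2}$. Solving the last equation of~\eqref{eq:osc} for $\omega_t$ gives
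\[
0\le\omega_{t-1}-\omega_t=\frac{\zeta_t}{2\nu_t}(\omega_{t-1}-\tanh\xi_t)\le C\delta\,t^{-3/2}\omega_0.
\]
For small $\delta$ these decrements sum to at most $\omega_0/2$, which completes the induction.
\end{proof}

We fix such a $\delta$, small enough that also $h_t\le\frac14$ for $t\le t_1$. From now on, constants may depend on $\delta$, but not on $\gamma$ or $T$.

\begin{lemma}\label{lem:late}
If $\gamma$ is small enough and $T$ is large, then for all $t_1\le a\le a'\le T$,
\begin{equation}\label{eq:late}
h_{a'}\le2h_a,\qquad g_a\le Ca^{-5/2},\qquad\sum_{t=a}^{a'}\zeta_t\le C\Big(\frac{a'h_a}{\log T}+\omega_0\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $c_0=(\log2)/C_0$. Suppose that $t_1\le t_2\le T$ and $\sum_{t_1\le t<t_2}\zeta_t\le c_0$, as is trivially true for $t_2=t_1$. We prove~\eqref{eq:late} for $a'\le t_2$.

The upper bound in~\eqref{eq:energy}, applied round by round, gives $h_{a'}\le2h_a$ and $h_t\le4\omega_0^2$ on $[t_1,t_2]$. For $t$ in this interval, $\sum_{s<t}\omega_s^2\le4\gamma t\log T/T\le\frac12\log t$. So $g_t\le Ct^{-5/2}$ by~\eqref{eq:g}. Since $\sum_{s<t}\zeta_s\le C$, equations~\eqref{eq:osc} and~\eqref{eq:unu} also give $g_t\ge T^{-C}$. As $g_te^{|\xi_t|}\le1$, it follows that $|\xi_t|\le C\log T$.

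For the third bound we use a discrete form of the virial identity of mechanics. By~\eqref{eq:osc},
\[
\omega_t\xi_t-\omega_{t-1}\xi_{t-1}+\omega_{t-1}\artanh\omega_{t-1}=\tfrac12\zeta_t\,\xi_t(\tanh\xi_t-\omega_t).
\]
If $|\xi_t|\ge\frac14\log t$, the right side is at least $\frac1{32}\zeta_t\log T$, because $\log t\ge\frac12\log T$. Otherwise $\zeta_t\le Ct^{-9/4}$, and both the right side and $\zeta_t\log T$ are $O(t^{-2})$. In either case the right side is at least $\frac1{32}\zeta_t\log T-Ct^{-2}$. Summing over $a<t\le a'$ gives
\[
\frac{\log T}{32}\sum_{a<t\le a'}\zeta_t\le C\omega_0\log T+Ca'h_a+C/t_1.
\]
Since $1/t_1\le\omega_0$ and $\zeta_a\le4\omega_0^2\le\omega_0$, the third bound follows.

Taking $a=t_1$ and $a'=t_2$ shows that $\sum_{t=t_1}^{t_2}\zeta_t\le C(\gamma+\omega_0)$. This is at most $c_0$ if $\gamma$ is small and $T$ is large. So the hypothesis holds for $t_2+1$, and by induction we reach $t_2=T$.
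\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Let $t_1\le a\le a'\le\min\{2a,T\}$. By~\eqref{eq:energy},~\eqref{eq:late} and $h_a\le4\omega_0^2$,
\[
h_a-h_{a'}\le C\Big(h_a+\frac1a\Big)\Big(\frac{ah_a}{\log T}+\omega_0\Big)\le\beta_ah_a+\frac{C\omega_0}a,
\qquad\text{where }\beta_a=C\Big(\frac{\gamma a}T+\frac1{\log T}\Big).
\]
Apply this with $a=t_1,2t_1,4t_1,\dots$ until time $T$ is reached. For small $\gamma$ and large $T$, each $\beta_a$ is at most $\frac12$, and their sum is bounded by a constant. Hence
\[
h_T\ge c\,h_{t_1}-C\omega_0/t_1\ge c'\omega_0^2,
\]
where the last step uses Lemma~\ref{lem:early} and $\omega_0t_1\to\infty$.

It remains to bound the duality gap by $h_T$. If the Leontief buyer spends $v_\pm$ on goods $\pm$, then $\Phi=\sum_j p_j\log p_j-\sum_\pm v_\pm\log v_\pm$.

First keep the linear buyers' spending at time $T$, and let the Leontief buyer deviate. By convexity, $\sum_{j\le7}p_j\log p_j\ge-\zeta_T$ and $p_\pm\log p_\pm-v_\pm\log v_\pm\ge y_\pm(1+\log v_\pm)$. So $\Phi\ge\sum_\pm y_\pm\log v_\pm$. If she spends $\frac32$ on the good with the larger $y_\pm$ and $\frac12$ on the other, then $\Phi\ge\zeta_T/5-g_T$.

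Next keep the Leontief buyer's spending $1\pm\omega_{T-1}$, and put $w=|\omega_{T-1}|$. Let the linear buyers use their equilibrium spending, except that buyer 1 moves $w/2$ to the good on which the Leontief buyer spends $1-w$. Then
\[
\Phi=2(1-w/2)\log(1-w/2)-(1-w)\log(1-w)\le-w^2/4.
\]

As $|\omega_T-\omega_{T-1}|\le\zeta_T$, we conclude that
\[
\Gap(\bb^T)\ge\zeta_T/5+w^2/4-g_T\ge c\,h_T-CT^{-5/2}\ge c'\gamma\log T/T.
\]
Lemma~\ref{lem:gap} gives the same bound for $\KL(\bb^*\|\bb^T)$, up to a constant factor.
\end{proof}

\subsection{The Constant Must Depend on the Market}

\begin{proof}[Proof of Theorem~\ref{thm:nouniform}]
Constants in this proof depend only on $\eta$, and we may assume that $N$ is large. Let $\eps=1/(2N)$ and $a=\frac16$. Both buyers have budget $1$. Their utilities are $\min\{x_1/(1-\eps),\,x_2\}$ and $ax_1+x_3$. At equilibrium the Leontief buyer receives $(1-\eps,1,0)$, the linear buyer receives $(\eps,0,1)$, and $p_1^*=a/(1+a\eps)$. The equilibrium is unique by Lemma~\ref{lem:polytope}.

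Let $v_t$ and $y_t$ be the spending on good 1 by the Leontief buyer and the linear buyer, respectively. Put $\lambda_t=v_t/(1-v_t)$ and $\mu_t=y_t/(1-y_t)$. Then $\lambda_0=\mu_0=1$, and
\[
\frac{\lambda_{t+1}}{\lambda_t}=\Big[(1-\eps)\Big(1+\frac{y_t}{v_t}\Big)\Big]^\eta,\qquad
\frac{\mu_{t+1}}{\mu_t}=\Big[\frac{a(1-y_t)}{v_t+y_t}\Big]^\eta.
\]

\emph{The linear buyer leaves good 1.}
For $t\le N$ we have $\lambda_t\ge(1-\eps)^t\ge\frac12$, so $v_t\ge\frac13$. Hence $\mu_N\le2^{-\eta N}<\eps^2$. By Theorem~\ref{thm:main}, $y_t$ tends to $y^*=\eps p_1^*>\eps^2$. So there is a first time $t_1>N$ at which $y_{t_1}\ge\eps^2$.

\emph{The price undershoots.}
We claim that for a small constant $\gamma\le\frac1{24}$, there is a $t_2\in[N,t_1)$ with $v_{t_2}\le a-2\gamma$. Suppose not. Then $v_t\ge\frac1{12}$ and $y_t<\eps^2$ in all these rounds, so $\log\lambda_t$ falls by at least $\eta\eps/2$ in each. Hence at most $1+C\gamma N$ of them have $v_t<a$. In each such round $\log\mu_t$ rises by at most $24\gamma$, and in the others it does not rise. Thus
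\[
\log\mu_{t_1}\le-\eta N\log2+24\gamma(1+C\gamma N).
\]
For small $\gamma$ and large $N$ this is less than $2\log\eps$, a contradiction.

\emph{The linear buyer overshoots.}
Let $c_1\le\gamma/4$ be a small constant, and suppose that $y_t\le c_1$ for all $t\ge t_2$. As long as $v_t\le a-\gamma$, we have $\mu_{t+1}\ge(1+\gamma)^\eta\mu_t$. Since $y_t\le\mu_t\le2c_1$, the sum of $y_t$ over such a stretch of rounds is at most $2c_1/(1-(1+\gamma)^{-\eta})$. We choose $c_1$ so that this is at most $\gamma$. The update of $\lambda_t$ gives $v_{t+1}\le v_t+y_t$. So by induction $v_t\le a-\gamma$ for all $t\ge t_2$, and then $\mu_t\to\infty$, a contradiction.

Therefore $y_t>c_1$ for some $t\ge N$. Let $\bq$ be the prices of $(\bb_{>0}^t,\bb_{<0}^*)$. The saddle point property and~\eqref{eq:expand} give
\[
G(\bb^t,\bb^*)\ge\KL(\bq\|\bp^*)\ge d(q_3,p_3^*)\ge\tfrac12(y_t-y^*)^2\ge c_1^2/8.\qedhere
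\]
\end{proof}

\section{Open Problems}

Theorem~\ref{thm:log} matches Theorem~\ref{thm:main}, whose constant is uniform over all starts bounded below by $\delta$. However, the start that it uses depends on $T$. We do not know whether a single run can have $T\cdot\KL(\bb^\infty\|\bb^T)$ unbounded. By the second bound in Theorem~\ref{thm:main}, this product can be large only on a small fraction of the dyadic time scales. We also do not know whether the logarithms, or the exponent $3/2$, in Theorem~\ref{thm:fast} are needed.

The constant in Theorem~\ref{thm:main} comes from Hoffman's bound and is not explicit. Theorem~\ref{thm:nouniform} shows that some dependence on the market is unavoidable, and it would be useful to identify a natural condition number that governs it.

\end{document}
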